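\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\TC}{\operatorname{TC}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title[TC of finite covers of aspherical manifolds]{Topological complexity of finite covers of closed aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finite cover of a closed aspherical manifold can have larger topological complexity than the manifold itself, which answers Rudyak's covering question for this class of spaces. There are examples in every dimension $n\ge5$, and the ratio approaches the largest possible value $2$. The increase can be arbitrarily large for flat manifolds, and topological complexity need not stabilize along towers of finite covers. We also show that it is not additive on products of flat manifolds, and we give an algebraic formula for it for all groups $\Z^r\rtimes F$ with $F$ a finitely generated non-abelian free group acting unfaithfully.
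\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Topological complexity was defined by Farber \cite{Far03} as a measure of the discontinuity that every motion planning rule on a given space must have. It is a homotopy invariant closely related to the Lusternik--Schnirelmann category. In the reduced normalization, which we use throughout, $\cat(E)\le\TC(E)\le2\cat(E)$ for every finite connected complex $E$.

Category cannot increase on passing to a connected covering space, and Rudyak asked whether the same is true of topological complexity (see the introduction of \cite{Dra14}). Dranishnikov showed that it is not: the wedge of a $2$-torus and a circle has topological complexity $3$, and it has a double cover of topological complexity $4$ \cite{Dra14}. This example is aspherical, so it also settles the question for groups in general. It relies on the decomposition of the fundamental group as a free product.

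The fundamental group of a closed aspherical manifold has no such decomposition, and as far as we know the question has remained open for these manifolds. In dimension $n$ they have category $n$, so their topological complexity lies between $n$ and $2n$. The standard computations agree with a positive answer. Tori have the value $n$, negatively curved manifolds have the value $2n$ \cite{Dra20}, and the value drops from $4$ to $2$ on passing from the Klein bottle to the torus \cite{CV}.

We show that the answer is negative, even for flat manifolds. All covers below are connected.

\begin{thm}\label{thm:covers}
\leavevmode
\begin{enumerate}
\item For every $n\ge5$ there are a closed $n$-manifold $M$, locally isometric to $\R^{n-2}\times\mathbb H^2$, and a finite cover $M'\to M$ with
\[\TC(M)\le n+4,\qquad \TC(M')=2n.\]
\item For every $m\ge1$ there are a closed manifold $M$, locally isometric to $\R^{3m}\times\mathbb H^2$, and a double cover $M'\to M$ with
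\[\TC(M)\le5m+4,\qquad \TC(M')\ge6m+2.\]
\item For every $m\ge1$ there are a closed flat manifold $M$ of dimension $4m+121$ and a $24$-fold cover $M'\to M$ with
\[\TC(M)\le7m+242,\qquad \TC(M')\ge8m+1.\]
\end{enumerate}
\end{thm}

\begin{rem}
Every finite cover of closed aspherical $n$-manifolds satisfies $\TC(M')\le2n\le2\TC(M)$. By part (1), the factor $2$ cannot be lowered.
\end{rem}

One might still hope for a virtual topological complexity, taken by all sufficiently deep finite covers. In general there is none.

\begin{thm}\label{thm:tower}
For every $n\ge5$ there is a closed orientable aspherical $n$-manifold $M$ with the following property. For every finite cover $M'$ of $M$ and every integer $k$ with $n+4\le k\le2n$, some finite cover of $M'$ has topological complexity exactly $k$.
\end{thm}

The product inequality $\TC(E\times E')\le\TC(E)+\TC(E')$ of \cite{Far03} can be strict for general complexes \cite{GGV}. For flat manifolds the topological complexity of a product is at least its dimension, and hence at least half the sum of the values for the factors. This is asymptotically sharp.

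\begin{thm}\label{thm:product}
For every $j\ge2$ there are arbitrarily large integers $s$ and closed flat manifolds $M_1,\dots,M_j$ of dimension $s+1$ such that $\TC(M_i)\ge2s+1$ for all $i$, while
\[\TC(M_1\times\dots\times M_j)\le(j+1)s+2j.\]
\end{thm}

All of our examples are torus bundles. To a monodromy group $\Phi\le\GL_r(\Z)$ we attach simplicial complexes $K_c$ with vertex set $\Phi$. A finite set of matrices spans a simplex of $K_c$ when they agree on a subspace of $\Q^r$ of codimension at most $c$. If $K_c$ is connected, the two-sided action of $\Phi$ on it determines a class $\omega_c\in H^2(\Phi\times\Phi;H_1(K_c))$, defined in Section~\ref{sec:graphs}. Over a graph these data give an exact answer. This solves, for the following groups, Farber's problem of describing topological complexity algebraically \cite{Far06}.

\begin{thm}\label{thm:formula}
Let $F$ be a free group of finite rank at least $2$, and let $\rho\colon F\to\GL_r(\Z)$ be a non-injective homomorphism with image $\Phi$. Then
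\[\TC(\Z^r\rtimes_\rho F)=r+c+2,\]
where $c\ge0$ is the least integer such that $K_c$ is connected and $(\rho\times\rho)^*\omega_c=0$.
\end{thm}

Our lower bounds extend the method of Grant, Lupton and Oprea \cite{GLO}, who proved that $\TC(G)\ge\cd(A\times B)$ whenever all conjugates of $A\le G$ meet $B\le G$ trivially. We take two such subgroups in the fundamental group of the base and enlarge both by the whole fibre. The resulting overlap is controlled by a cohomology class which vanishes where the overlap is large. Bounds in terms of the dimensions of intersections of conjugates were obtained earlier in \cite{FM} and \cite{EFMO}.

Our upper bounds use Grant's argument with closed maps \cite{Gra}, applied to a family of subtori that varies over the base. For flat manifolds we work one prime at a time and combine the results by a transfer, an idea used by \"Ozaydin \cite{Oza} to construct equivariant maps.

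\section{Topological complexity and joins}\label{sec:joins}

This section recalls the equivariant description of topological complexity and derives two general lemmas from it.

\begin{defn}
The \emph{topological complexity} $\TC(E)$ is the least $k$ such that $E\times E$ is a union of $k+1$ open sets over each of which the endpoint map $E^{[0,1]}\to E\times E$ has a section. For a group $G$ we put $\TC(G)=\TC(K(G,1))$.
\end{defn}

Let $E$ be a finite aspherical complex with fundamental group $G$ and universal cover $\tilde E$. Let $G\times G$ act on $G$ by $(g,h)x=gxh^{-1}$, and let $N_k$ be the join of $k+1$ copies of this set. It is a $(k-1)$-connected simplicial complex of dimension $k$. An element preserving a simplex of $N_k$ fixes it pointwise. Consider the bundle
\[J_k=(\tilde E\times\tilde E)\times_{G\times G}N_k\longrightarrow E\times E.\]
Note that $J_0$ is a covering. Sections of $J_0$ over $k+1$ open sets covering the base combine, by a partition of unity, to a section of $J_k$. The same holds after pulling back to any compact metrizable space.

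\begin{thm}[{\cite[Theorem 2.1]{FGLO}}]\label{thm:join}
We have $\TC(E)\le k$ if and only if $J_k$ has a section, that is, if and only if there is an equivariant map $\tilde E\times\tilde E\to N_k$.
\end{thm}

Let a group $\Gamma$ act on a complex $Y$, and let $V$ be a $\Gamma$-module. We write $H^*_\Gamma(Y;V)$ for the cohomology of the Borel construction. A class in $H^*(\Gamma;V)$ \emph{vanishes on $Y$} if its image in $H^*_\Gamma(Y;V)$ is zero. This property is preserved by pulling back along a homomorphism $\Gamma'\to\Gamma$ and a compatible map $Y'\to Y$. If $u$ and $v$ vanish on invariant subcomplexes $Y_1$ and $Y_2$ respectively, then $uv$ vanishes on $Y_1\cup Y_2$.

\begin{lem}\label{lem:relative}
Suppose that $\TC(E)\le k$. Let $\Gamma\le G\times G$, and let $N'\subset N_k$ be a $\Gamma$-invariant subcomplex such that $\cd(\Gamma_\sigma)\le e$ for every simplex $\sigma$ outside $N'$. If a non-zero class in $H^i(\Gamma;V)$ vanishes on $N'$, then $i\le k+e$.
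\end{lem}

\begin{proof}
By Theorem~\ref{thm:join} the Borel fibration of $N_k$ has a section, so the class remains non-zero in $H^i_\Gamma(N_k;V)$. Hence $H^i_\Gamma(N_k,N';V)\ne0$. This group is computed by a spectral sequence whose term $E_1^{a,b}$ is the product of the groups $H^b(\Gamma_\sigma;V)$ over the orbits of $a$-simplices outside $N'$ \cite[VII.7]{Bro}. These terms are zero unless $a\le k$ and $b\le e$.
\end{proof}

For the second lemma we need the stable Euler class (see \cite[Section 3]{KW} and \cite{CJ}). A fibration $J\to Z$ over a finite complex has a class $e(J)$, natural under pull-back, in the cohomology of $Z$ with coefficients in the fibrewise suspension spectrum of the unreduced fibrewise suspension of $J$. It is zero if $J$ has a section. The converse holds if the fibres are $(k-1)$-connected and $\dim Z\le2k-2$.

\begin{lem}\label{lem:transfer}
Let $J\to Z$ be a fibration with $(k-1)$-connected fibres over a finite connected complex of dimension at most $2k-2$. Suppose that for every prime $p$ it has a section after pulling back to some finite cover of degree prime to $p$. Then it has a section.
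\end{lem}

\begin{proof}
Let $\pi\colon Z'\to Z$ be one of these covers, of degree $D$. Its transfer is a fibrewise stable map over $Z$ \cite{BG}. Composing it with $\pi$ gives an element $\tau$ of the stable cohomotopy ring $\pi^0(Z_+)$ which has degree $D$ at each point. Multiplication by $\tau$ factors through $\pi^*$, so $\tau e(J)=0$. The element $D-\tau$ is nilpotent, because $Z$ is a finite connected complex. Thus $D^Ne(J)=(D-\tau)^Ne(J)=0$ for large $N$. The order of $e(J)$ is therefore finite and prime to every $p$, so $e(J)=0$.
\end{proof}

\section{The torus bundles}\label{sec:bundles}

The following notation is fixed for the rest of the paper. Let $X$ be a finite aspherical simplicial complex of dimension $d\ge1$ with fundamental group $Q$. Let $\rho\colon Q\to\GL_r(\Z)$ be a homomorphism with image $\Phi$. Put
\[T=\R^r/\Z^r,\qquad E=E_\rho=\tilde X\times_QT,\qquad G=\Z^r\rtimes_\rho Q.\]
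Then $E$ is a finite aspherical complex of dimension $r+d$ with fundamental group $G$. Restricting $\rho$ to a subgroup of finite index gives a finite cover of $E$. If $X$ is a closed Riemannian manifold and $\Phi$ is finite, then $\Phi$ preserves a flat metric on $T$, and $E$ is a closed manifold locally isometric to $\R^r\times\tilde X$.

For a group $P$, let $\Delta(P)$ be the simplicial complex of all non-empty finite subsets of $P$, with the two-sided action of $P\times P$.

\begin{defn}
The \emph{defect} of a non-empty set $S\subset\GL_r(\Z)$ is
\[\delta(S)=r-\dim\{w\in\Q^r\mid sw=tw\text{ for all }s,t\in S\}.\]
The subcomplex $K_c\subset\Delta(\Phi)$ consists of the simplices of defect at most $c$.
\end{defn}

The defect is invariant under left and right translation, so $\Phi\times\Phi$ and $Q\times Q$ act on $K_c$. We have $K_{-1}=\emptyset$ and $K_r=\Delta(\Phi)$. The defect of a subgroup is the codimension of its fixed space. For $s\in S$, the set $S$ has the same defect as the subgroup generated by $s^{-1}S$.

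To find classes vanishing on $K_c$ we map it to a graph. Let $Y(P)\subset\Delta(P)$ consist of the simplices contained in a coset of a cyclic subgroup.

\begin{lem}\label{lem:cosets}
\leavevmode
\begin{enumerate}
\item If $P=(\Z/p)^2$ acts on $Y(P)$ by translations, every class in $H^2(P;\Q/\Z)$ vanishes on $Y(P)$.
\item If $P=\Z^2$ acts on $Y(P)$ by translations, every class in $H^2(P;\Z)$ vanishes on $Y(P)$.
\item If $P$ is the fundamental group of a closed orientable surface of genus at least $2$, every class in $H^3(P\times P;\Z)$ vanishes on $Y(P)$.
\end{enumerate}
\end{lem}

\begin{proof}
In each case every non-trivial element lies in a unique maximal cyclic subgroup. Form the bipartite graph whose vertices are the elements of $P$ and the cosets of maximal cyclic subgroups, with edges given by membership. Send each vertex of $Y(P)$ to itself, and each larger simplex to the unique such coset containing it. This defines an equivariant simplicial map from the barycentric subdivision of $Y(P)$ to the graph. It suffices to see that the equivariant cohomology of the graph is zero in the relevant degree.

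In (1) and (2), the edge stabilizers are trivial and the vertex stabilizers are cyclic. The claim follows from $H^2(\Z/p;\Q/\Z)=0$ and $H^2(\Z;\Z)=0$. In (3), a maximal cyclic subgroup $C$ is its own normalizer, so the stabilizer of the coset $C$ is $C\times C$. The vertex stabilizers are thus isomorphic to $P$ or $\Z^2$, and the edge stabilizers to $\Z$. The equivariant cohomology is zero above degree $2$.
\end{proof}

For a homomorphism $\chi$ to an abelian group, write $\bar\chi(g,h)=\chi(g)-\chi(h)$.

\begin{defn}
Let $p$ be a prime and $j\in\{1,2\}$. An epimorphism $\chi\colon\Phi\to(\Z/p)^j$ has \emph{defect at least $c$} if every subgroup of $\Phi$ on which $\chi$ is surjective has defect at least $c$. Let $\chi_1,\dots,\chi_j$ be its components. We denote by $u_\chi\in H^j(\Phi\times\Phi;\Q/\Z)$ the image of the cup product $\bar\chi_1\cdots\bar\chi_j$ under $\Z/p\subset\Q/\Z$.
\end{defn}

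\begin{lem}\label{lem:character}
If $\chi$ has defect at least $c$, then $u_\chi$ vanishes on $K_{c-1}$.
\end{lem}

\begin{proof}
Put $P=(\Z/p)^j$. The class $u_\chi$ is pulled back from $P$ along $\bar\chi$. The map $\chi\colon\Delta(\Phi)\to\Delta(P)$ is compatible with $\bar\chi$, where $P$ acts by translations. It sends each simplex of $K_{c-1}$ into a coset of a proper subgroup. For $j=1$ the image of $K_{c-1}$ lies in the vertex set, which is a free orbit and has no equivariant cohomology in positive degrees. For $j=2$ it lies in $Y(P)$, and Lemma~\ref{lem:cosets}(1) applies.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{thm}\label{thm:lower}
Let $\Pi\le Q\times Q$, and let $Y\subset\Delta(Q)$ be a $\Pi$-invariant subcomplex. Suppose that every simplex $\sigma$ outside $Y$ has trivial pointwise stabilizer in $\Pi$ and satisfies $\delta(\rho(\sigma))\ge c$. If a non-zero class $u\in H^i(\Pi;V)$ vanishes on $Y$, then
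\[\TC(E)\ge r+c+i.\]
\end{thm}

\begin{proof}
Let $k=\TC(E)$, and let $\Gamma=(\Z^r\times\Z^r)\rtimes\Pi$ be the preimage of $\Pi$ in $G\times G$. A classifying space for $\Gamma$ is a bundle over $K(\Pi,1)$ with fibre $T\times T$. Let $z$ be the Thom class of its zero section, a class of degree $2r$ with coefficients twisted by the orientation of the fibre. Integration along the fibre takes $zu$ to $\pm u$. Hence $zu$ is a non-zero class of degree $2r+i$ in the cohomology of $\Gamma$.

The projection $G\to Q$ induces a simplicial map $N_k\to\Delta(Q)$ compatible with $\Gamma\to\Pi$. Let $N'$ be the preimage of $Y$. Then $zu$ vanishes on $N'$.

Take a simplex outside $N'$, with image $\sigma$. Its stabilizer has trivial image in $\Pi$, so it lies in $\Z^r\times\Z^r$. A pair $(v,w)$ in this lattice acts on $G$ by
\begin{equation}\label{eq:action}
(y,q)\longmapsto(y+v-\rho(q)w,\,q).
\end{equation}
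The stabilizer therefore consists of the pairs with $v=\rho(q)w$ for all $q\in\sigma$. It is free abelian of rank $r-\delta(\rho(\sigma))\le r-c$. Lemma~\ref{lem:relative} gives $2r+i\le k+r-c$.
\end{proof}

Subgroups $A,B\le Q$ have \emph{disjoint conjugates} if $qAq^{-1}\cap B=\{1\}$ for all $q\in Q$. Equivalently, $A\times B$ acts freely on $Q$.

\begin{cor}\label{cor:disjoint}
Let $A,B\le Q$ have disjoint conjugates. If a non-zero class in $H^i(A\times B;V)$ vanishes on $K_{c-1}$, then $\TC(E)\ge r+c+i$.
\end{cor}

\begin{proof}
Take $\Pi=A\times B$, and let $Y$ be the preimage of $K_{c-1}$.
\end{proof}

For $r=c=0$ this is the bound of \cite{GLO}.

\begin{cor}\label{cor:prime}
If $\Phi$ has prime order and fixes no non-zero vector, then $\TC(E)\ge2r+1$.
\end{cor}

\begin{proof}
An isomorphism $\chi\colon\Phi\to\Z/p$ has defect at least $r$, and $u_\chi$ is non-zero on $Q\times\{1\}$. Apply Lemma~\ref{lem:character} and Corollary~\ref{cor:disjoint} with $A=Q$ and $B=\{1\}$.
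\end{proof}

\begin{rem}
If $X$ is a circle and $\Phi=\{\pm I\}$, then $E$ is the $(r+1)$-dimensional Klein bottle. For large $r$, Corollary~\ref{cor:prime} contradicts the upper bound of about $3r/2$ in the arXiv version of \cite[Theorem 3.1]{DS}. The proof given there uses, for even $r$, a cover of $T\times T$ by $3r/2+1$ open sets which admit motion planners and are invariant under $(x,y)\mapsto(\pm x,\pm y)$. No such cover exists. On a set of this kind the first projection is homotopic both to the second projection and to its negative. Hence $H^1(T\times T;\Q)$ restricts to zero, and by cup-length at least $2r+1$ sets are needed.
\end{rem}

Over a surface we can use all of $Q\times Q$.

\begin{thm}\label{thm:lowersurface}
Let $X$ be a closed orientable surface of genus at least $2$. Let $\chi\colon\Phi\to(\Z/p)^j$ have defect at least $c$, where either $j=1$, or $j=2$ and $p$ is odd. Then
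\[\TC(E)\ge r+c+4.\]
\end{thm}

\begin{proof}
We regard the $\chi_i$ as linearly independent classes in $H^1(X;\Z/p)$. We first find a class $v\in H^{4-j}(X\times X;\Z)$ which vanishes on $Y(Q)$ and satisfies $\bar\chi_1\cdots\bar\chi_jv\ne0$.

For $j=1$, Poincar\'e duality and the absence of torsion in $H^*(X\times X;\Z)$ provide $v$ with $\bar\chi_1v\ne0$. It vanishes on $Y(Q)$ by Lemma~\ref{lem:cosets}(3).

For $j=2$, choose $a,b\in H^1(X;\Z)$ such that $\chi_1,\chi_2,a,b$ span a $4$-dimensional subspace of $H^1(X;\Z/p)$ on which the cup product is non-degenerate. This is possible because the genus is at least $2$. Put $v=\bar a\bar b$. The homomorphism $(a,b)\colon Q\to\Z^2$ maps $Y(Q)$ to $Y(\Z^2)$, so $v$ vanishes on $Y(Q)$ by Lemma~\ref{lem:cosets}(2). Let $e_1,f_1,e_2,f_2$ be a symplectic basis of the subspace, and let $\mu$ be the orientation class of $X$. Then
\[\bar e_i\bar f_i=\mu\times1+1\times\mu-e_i\times f_i+f_i\times e_i,
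\qquad \bar e_1\bar f_1\bar e_2\bar f_2=2\,\mu\times\mu.\]
The product $\bar\chi_1\bar\chi_2v$ is a unit multiple of the last class, which is non-zero since $p$ is odd.

The map $H^4(X\times X;\Z/p)\to H^4(X\times X;\Q/\Z)$ is injective, so $u_\chi v\ne0$ in both cases. Let $Y$ be the union of $Y(Q)$ and the preimage of $K_{c-1}$. By Lemma~\ref{lem:character}, $u_\chi v$ vanishes on $Y$.

Suppose that $(g,h)$ fixes a simplex $\sigma$ of $\Delta(Q)$ pointwise. Then $h$ commutes with $x^{-1}y$ for all $x,y\in\sigma$. If $h\ne1$, its centralizer is cyclic and $\sigma$ lies in $Y(Q)$. If $h=1$, then $g=1$. Thus Theorem~\ref{thm:lower} applies with $\Pi=Q\times Q$ and $i=4$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

Given a finite complex $Z$ and a map $Z\to X\times X$, let $\hat Z$ be the pull-back of $\tilde X\times\tilde X$. The pull-back of $E\times E$ is then
\[E_Z=\hat Z\times_{Q\times Q}(T\times T).\]

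\begin{lem}\label{lem:collapse}
Suppose that there is a $(Q\times Q)$-equivariant map $f\colon\hat Z\to K_c$. Then the pull-back of $J_k$ to $E_Z$ has a section for $k=\dim Z+r+c$.
\end{lem}

\begin{proof}
For a simplex $S$ of $K_c$, let $T_S$ be the identity component of
\[\{(x,y)\in T\times T\mid x=sy\text{ for all }s\in S\}.\]
It is a subtorus of dimension $r-\delta(S)\ge r-c$. For $z\in\hat Z$, let $S(z)$ be the smallest simplex containing $f(z)$. Partition $\{z\}\times T\times T$ into the cosets of $T_{S(z)}$. Since $f$ is equivariant, this descends to a partition of $E_Z$ into tori. Let $\pi\colon E_Z\to W$ be the quotient map.

For all $z'$ near $z$ we have $S(z)\subset S(z')$, and hence $T_{S(z')}\subset T_{S(z)}$. So the equivalence relation is closed. It follows that $W$ is compact and metrizable and that $\pi$ is a closed map.

For each $S$, the set of points with $S(z)=S$ is locally closed in $\hat Z$. It is therefore a countable union of compact sets $C$ which project injectively to $Z$. Each space $C\times\big((T\times T)/T_S\big)$ embeds in $W$ as a closed subset of covering dimension at most $\dim Z+r+c=k$. Countably many of these subsets cover $W$. By the countable sum theorem \cite{Eng}, $\dim W\le k$.

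Consider a fibre of $\pi$, which is a coset of some $T_S$. Choose $s\in S$. As $\Phi$ is the image of $\rho$, there is $q\in Q$ with $\rho(q)=s$. The fundamental group of the coset consists of pairs of the form $(sw,w)$, and by \eqref{eq:action} these fix $(0,q)\in G$. Hence the covering $J_0$ has a section over the coset, and so over a neighbourhood of it.

We finish as in \cite[Theorem 4.3]{Gra}. Since $\pi$ is closed, $W$ has an open cover such that $J_0$ has a section over the preimage of each member. Since $\dim W\le k$, this cover has a refinement consisting of $k+1$ families of pairwise disjoint open sets. The preimages of the unions of these families cover $E_Z$, and $J_0$ has a section over each of them.
\end{proof}

\begin{thm}\label{thm:upper}
Suppose that for every prime $p$ there are a subgroup $Q_p\le Q$ of finite index prime to $p$ and a $(Q_p\times Q_p)$-equivariant map $\tilde X\times\tilde X\to K_c$. Then
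\[\TC(E)\le r+c+2d.\]
\end{thm}

\begin{proof}
Let $k=r+c+2d$ and $Z=(\tilde X/Q_p)\times(\tilde X/Q_p)$. Then $\hat Z$ is the $(Q\times Q)$-space induced from the $(Q_p\times Q_p)$-space $\tilde X\times\tilde X$, so it maps equivariantly to $K_c$. By Lemma~\ref{lem:collapse}, $J_k$ has a section over $E_Z$, which is a cover of $E\times E$ of degree prime to $p$. As $\dim(E\times E)=2r+2d\le2k-2$, Lemma~\ref{lem:transfer} and Theorem~\ref{thm:join} complete the proof.
\end{proof}

Note that $K_c$ is formed here from all of $\Phi$, and not just from $\rho(Q_p)$. The next lemma supplies the required maps.

\begin{lem}\label{lem:maps}
Let $Q'\le Q$. There is a $(Q'\times Q')$-equivariant map $\tilde X\times\tilde X\to K_c$ in each of the following cases.
\begin{enumerate}
\item The group $\rho(Q')$ is finite and has defect at most $c$.
\item The homomorphism $\rho\colon Q'\to\Phi$ factors through a free group, and $\Phi$ has a non-empty generating set $S$ with $\delta\{1,s,t\}\le c$ for all $s,t\in S$.
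\end{enumerate}
\end{lem}

\begin{proof}
In case (1), take the constant map to the barycentre of the simplex $\rho(Q')$.

In case (2), let $C\subset\Delta(\Phi)$ be the Cayley graph, with edges $\{g,gs\}$ for $s\in S$. The free group acts freely on a tree. There is an equivariant map from $\tilde X$ to the tree, because the tree is contractible, and one from the tree to $C$, because $C$ is connected. It remains to map $C\times C$ equivariantly to $K_c$. In barycentric coordinates, use
\[\Big(\sum_g\alpha_gg,\ \sum_h\beta_hh\Big)\longmapsto\sum_{g,h}\alpha_g\beta_h\,gh^{-1}.\]
The product of the edges $\{g,gs\}$ and $\{h,ht\}$ lands in the simplex $g\{1,s,t^{-1},st^{-1}\}h^{-1}$, whose defect is $\delta\{1,s,t\}$.
\end{proof}

Taking $Q_p=Q$ for all $p$ gives the following.

\begin{cor}\label{cor:generators}
If $\rho\colon Q\to\Phi$ factors through a free group, and $\Phi$ has a non-empty generating set $S$ with $\delta\{1,s,t\}\le c$ for all $s,t\in S$, then $\TC(E)\le r+c+2d$.
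\end{cor}

In applications we use $\delta\{1,s,t\}\le\operatorname{rank}(s-I)+\operatorname{rank}(t-I)$.

\section{Proof of Theorems \ref{thm:covers}, \ref{thm:tower} and \ref{thm:product}}\label{sec:proofs}

Recall that the fundamental group of a closed orientable surface of genus $g$ maps onto the free group of rank $g$.

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
(1) Let $r=n-2$, and let $X$ be a closed orientable hyperbolic surface of genus $r$. Let $\rho$ map $Q$, through a free group, onto the group $\Phi$ of diagonal matrices with entries $\pm1$. Put $M=E_\rho$. Since $\Phi$ is generated by reflections, Corollary~\ref{cor:generators} with $c=2$ gives $\TC(M)\le r+6=n+4$.

Let $M'$ correspond to $\rho^{-1}\{\pm I\}$. Its monodromy group is $\{\pm I\}$, whose non-trivial character has defect at least $r$. Theorem~\ref{thm:lowersurface} gives $\TC(M')\ge2r+4=2n$, which is the largest possible value.

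(2) Let $X$ have genus $3$, and let $\rho$ map $Q$, through a free group, onto $\Phi=\{\pm1\}^3$. This group acts on $(\Z^m)^3$ by one sign on each summand. For $M=E_\rho$, Corollary~\ref{cor:generators} with $c=2m$ gives $\TC(M)\le5m+4$.

Let $P\cong(\Z/2)^2$ consist of the triples with product $1$, and let $M'$ correspond to $Q'=\rho^{-1}(P)$. Since $P$ fixes no non-zero vector, an isomorphism $\chi\colon P\to(\Z/2)^2$ has defect at least $3m$. Choose $a,b\in Q'$ mapping to a basis of $P$. After multiplying them by large even powers of two elements with independent homology classes, we may assume that $a$ and $b$ are independent in $H_1(Q';\Q)$. As in \cite[Section 4]{BR}, this implies that $A=\langle a\rangle$ and $B=\langle b\rangle$ have disjoint conjugates in $Q'$, because conjugation preserves homology classes. The map $\bar\chi\colon A\times B\to(\Z/2)^2$ is onto, so $u_\chi$ pulls back to the element of order $2$ in $H^2(\Z^2;\Q/\Z)$. Lemma~\ref{lem:character} and Corollary~\ref{cor:disjoint} give $\TC(M')\ge6m+2$.

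(3) Write the symmetric group $\Phi=\mathfrak S_5$ as $F/R$ with $F$ free of rank $2$, and put $Q=F/[R,R]$. By Auslander and Kuranishi \cite{AK}, $Q$ is the fundamental group of a closed flat manifold $X$. Its dimension is the rank of $R$, so $d=121$. Let $\Phi$ act on the sum of $m$ copies of $\{x\in\Z^5\mid\sum x_i=0\}$, so that $r=4m$. With $\rho\colon Q\to\Phi$ the quotient map, $M=E_\rho$ is a closed flat manifold. A subgroup of $\Phi$ with $o$ orbits on the five letters has defect $(5-o)m$.

Let $Q_p$ be the preimage of a Sylow $p$-subgroup of $\Phi$. For $p\ne5$ this Sylow subgroup is intransitive, so Lemma~\ref{lem:maps}(1) applies to $Q_p$ with $c=3m$.

For $p=5$ we have $Q_5=F'/[R,R]$ with $R\le F'\le F$. The abelianization of $Q_5$ is that of $F'$, hence free abelian. So $Q_5\to\Z/5$ factors through $\Z$. The group $\Phi$ is generated by transpositions, and any two of them generate a subgroup of defect at most $2m$. Thus Lemma~\ref{lem:maps}(2) applies to $Q_5$ with $c=3m$. Theorem~\ref{thm:upper} now gives $\TC(M)\le7m+242$.

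The cover $M'$ corresponding to $Q_5$ has degree $24$. Its monodromy group has order $5$ and defect $4m$, so $\TC(M')\ge8m+1$ by Corollary~\ref{cor:prime}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Let $r=n-2\ge3$. Let $X$ be a closed orientable surface of large genus, and let $\rho$ map $Q$, through a free group, onto $\SL_r(\Z)$. Put $M=E_\rho$.

Write $\Lambda(N)$ for the kernel of $\SL_r(\Z)\to\SL_r(\Z/N)$ and $e_{ij}$ for the elementary matrices. For $r\ge3$, the group $\Lambda(N)$ is the normal closure of $e_{12}^N$ in $\SL_r(\Z)$ \cite{BLS,Men}. In particular it is generated by matrices $s$ with $\operatorname{rank}(s-I)=1$, and every subgroup of finite index contains some $\Lambda(N)$.

The group $\pi_1(M')$ contains a subgroup $m\Z^r\rtimes Q'\cong\Z^r\rtimes Q'$, with $m\ge1$ and $Q'$ of finite index in $Q$. Choose $N$ with $\Lambda(N)\le\rho(Q')$, and a prime $\ell\equiv1\pmod3$ not dividing $N$. Put $c=k-r-4$, so that $2\le c\le r$. We claim that there are $t_1,t_2\in\Lambda(N)$ such that
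\begin{itemize}
\item[(a)] $\operatorname{rank}(t_i-I)\le c-1$ for $i=1,2$, and $\delta\{1,t_1,t_2\}\le c$;
\item[(b)] their reductions modulo $\ell$ generate a group $P\cong(\Z/p)^2$, with $p$ an odd prime, whose fixed space in $(\Z/\ell)^r$ has codimension $c$.
\end{itemize}

For $c=2$ take $t_1=e_{12}^N$, $t_2=e_{13}^N$ and $p=\ell$. For $c\ge3$ take $p=3$, and let $\zeta\in(\Z/\ell)^\times$ have order $3$. Since $c-1\ge2$, there are $\zeta_1,\dots,\zeta_{c-1}\in\{\zeta,\zeta^{-1}\}$ with product $1$. The maps $\SL_i(\Z)\to\SL_i(\Z/N)\times\SL_i(\Z/\ell)$ are onto. So we can choose $t_1\in\SL_{c-1}(\Z)$ and $t_2\in\SL_2(\Z)$, both trivial modulo $N$, which reduce modulo $\ell$ to
\[\operatorname{diag}(\zeta_1,\dots,\zeta_{c-1})\quad\text{and}\quad\operatorname{diag}(\zeta,\zeta^{-1}).\]
Let $t_1$ act on the coordinates $1,\dots,c-1$ and $t_2$ on the coordinates $c-1,c$. Then (a) and (b) hold.

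Let $\Psi\le\Lambda(N)$ be generated by $\Lambda(N\ell)$, $t_1$ and $t_2$, and put $Q''=Q'\cap\rho^{-1}(\Psi)$. The subgroup $m\Z^r\rtimes Q''$ defines a finite cover $M''$ of $M'$. It is homeomorphic to $E_{\rho|Q''}$, whose monodromy group is $\Psi$. By (a), the matrices $t_1,t_2$ and the above generators of $\Lambda(N\ell)$ satisfy the hypothesis of Corollary~\ref{cor:generators}. Hence $\TC(M'')\le r+c+4=k$.

Reduction modulo $\ell$ is an epimorphism $\chi\colon\Psi\to P$. Suppose that a subgroup of $\Psi$ maps onto $P$. Its fixed lattice is a direct summand of $\Z^r$, and so reduces to a subspace of the same dimension fixed by $P$. By (b), this dimension is at most $r-c$. Thus $\chi$ has defect at least $c$, and Theorem~\ref{thm:lowersurface} gives $\TC(M'')\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Choose distinct primes $p_1,\dots,p_j$, and let $s$ be a positive common multiple of the numbers $p_i-1$. Identify $\Z^s$ with a sum of copies of the ring of $p_i$-th cyclotomic integers. Let $M_i$ be the torus bundle over the circle whose monodromy is multiplication by a primitive $p_i$-th root of unity. It is flat, and $\TC(M_i)\ge2s+1$ by Corollary~\ref{cor:prime}.

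The product of the $M_i$ is a bundle $E_\rho$ with $d=j$, $r=js$ and $\Phi=\prod_i\Z/p_i$. Every Sylow subgroup of $\Phi$ has defect at most $s$. Lemma~\ref{lem:maps}(1) and Theorem~\ref{thm:upper} give the bound $js+s+2j$.
\end{proof}

\section{Torus bundles over graphs}\label{sec:graphs}

In this section $X$ is a wedge of at least two circles and $Q=F$. If $K_c$ is connected, its oriented simplicial chains give an exact sequence of $(\Phi\times\Phi)$-modules
\[0\to H_1(K_c)\to C_1(K_c)/\partial C_2(K_c)\to C_0(K_c)\to\Z\to0.\]
We define $\omega_c\in H^2(\Phi\times\Phi;H_1(K_c))$ to be its Yoneda class.

It has the usual description as an obstruction. Let a group $\Pi$ map to $\Phi\times\Phi$, and let $f$ be any equivariant map from the $1$-skeleton of a free $\Pi$-complex to $K_c$. Then the pull-back of $\omega_c$ to that complex is represented by the cocycle which sends a $2$-cell $D$ to the homology class of $f(\partial D)$. In particular $\omega_c$ vanishes on $K_c$, since on the product of $K_c$ with a contractible free complex we may take $f$ to be the projection.

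The proof of Theorem~\ref{thm:formula} needs one lemma for each inequality.

\begin{lem}\label{lem:subgroups}
If $\rho$ is not injective, there are subgroups $A,B\le F$ and a non-trivial element $v\in\ker\rho$ such that $\rho(A)=\rho(B)=\Phi$, and both pairs $A,B$ and $A,\langle v\rangle$ have disjoint conjugates.
\end{lem}

\begin{proof}
Let $x_1,\dots,x_m$ be a basis of $F$. The kernel of $\rho$ is non-abelian. Like every non-abelian subgroup of $F$, it contains infinitely many non-trivial elements no two of which have non-trivial powers conjugate in $F$. (One can take $g^ih$, with $g,h$ non-commuting and $i$ in a rapidly increasing sequence.) Choose two of them, $u$ and $v$, which commute with no $x_i$. For a large integer $e$ put
\[A=\langle u^{ie}x_iu^{ie}\mid1\le i\le m\rangle,\qquad B=\langle v^{ie}x_iv^{ie}\mid1\le i\le m\rangle.\]
Both subgroups map onto $\Phi$.

Every non-trivial element of $A$ is conjugate to a cyclically reduced word in the given generators. It is therefore conjugate to a product $y_1u^{n_1}\cdots y_lu^{n_l}$ with $l\ge1$, each $y_j$ among the $x_i^{\pm1}$, and $|n_j|\ge e$. Since $y_j$ does not commute with $u$, the cancellation in $u^ny_ju^{n'}$ is bounded independently of $n$ and $n'$. So there is a constant $C$, independent of $e$, with the following property for large $e$. In the Cayley tree, the axis of each non-trivial element of $A$ consists of segments of length at least $e-C$ lying in translates of the axis of $u$, separated by gaps of length at most $C$. The same holds for $B$ and for $\langle v\rangle$, with $v$ in place of $u$.

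A line of both kinds would contain a segment of length at least $(e-2C)/2$ common to translates of the axes of $u$ and $v$. The lengths of such common segments are bounded, because $u$ and $v$ have no conjugate non-trivial powers. For large $e$ there is therefore no such line. As conjugation translates axes, the lemma follows.
\end{proof}

\begin{lem}\label{lem:abelian}
Let $J\to T\times T$ be a bundle with $(r+1)$-connected fibre. Then every component of its space of sections has abelian fundamental group.
\end{lem}

\begin{proof}
Triangulate the $2r$-manifold $T\times T$. It is the union of closed regular neighbourhoods $C_1$ of the $r$-skeleton and $C_2$ of the dual $(r-1)$-skeleton. By obstruction theory, the space of sections over each $C_i$ is simply connected. Restriction of sections to $C_i$ is a Serre fibration.

Let $\alpha$ and $\beta$ be loops of sections with the same base point. By the above, we may deform them so that $\alpha$ is stationary over $C_1$ and $\beta$ is stationary over $C_2$. The section equal to $\alpha_s$ over $C_2$ and to $\beta_t$ over $C_1$ is then well defined. It gives a map from $S^1\times S^1$ to the space of sections which extends $\alpha\vee\beta$, so the two loops commute.
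\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The integer $c$ exists because $K_r$ is contractible.

We begin with the lower bound. By Corollary~\ref{cor:disjoint} it suffices to find two subgroups with disjoint conjugates, and a non-zero class of degree $2$ on their product which vanishes on $K_{c-1}$. If $c=0$, take the cyclic subgroups generated by two basis elements. Otherwise let $A$, $B$ and $v$ be as in Lemma~\ref{lem:subgroups}.

Suppose that $K_{c-1}$ is connected. By minimality of $c$, the class $\omega_{c-1}$ has non-zero pull-back to $F\times F$. As $F$ is free, $\rho\times\rho$ lifts through the epimorphism $A\times B\to\Phi\times\Phi$. So the pull-back of $\omega_{c-1}$ to $A\times B$ is non-zero, and it is the required class.

Suppose that $K_{c-1}$ is disconnected. Its components correspond to the cosets of the proper normal subgroup $\Phi_0$ generated by all $s\in\Phi$ with $\delta\{1,s\}\le c-1$. Choose $a\in A$ with non-trivial image $\bar a$ in $\Phi/\Phi_0$. The group $\langle a\rangle\times\langle v\rangle\cong\Z^2$ permutes the components through its quotient $\langle\bar a\rangle$, which permutes them freely. A non-zero homomorphism $\langle\bar a\rangle\to\Q/\Z$ therefore gives a class in $H^1(\Z^2;\Q/\Z)$ which vanishes on $K_{c-1}$. Its product with a generator of $H^1(\langle v\rangle;\Z)$ is non-zero, and it is the required class.

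For the upper bound put $k=r+c+2$ and $Z=X\times X$, with the product cell structure. Since $K_c$ is connected, there is an equivariant map $f$ from the $1$-skeleton of $\hat Z$ to $K_c$. The associated cocycle is a coboundary. After inserting suitable loops along the edges, we may thus assume that $f(\partial D)$ is null-homologous for every $2$-cell $D$. Then $f|_{\partial D}$ extends over a compact connected orientable surface with one boundary circle.

Let $Z'$ be obtained from $Z$ by replacing each $2$-cell $D$ with such a surface $\Sigma_D$, chosen for one lift of $D$. Maps $\Sigma_D\to D$ which are the identity on the boundary define a map $Z'\to Z$. By construction $f$ extends to an equivariant map $\hat Z'\to K_c$. Lemma~\ref{lem:collapse} gives a section of $J_k$ over $E_{Z'}$, and in particular over the part of $E\times E$ above the $1$-skeleton of $Z$.

Over the characteristic disc of a cell $D$, the bundle $J_k$ is the product of the disc with a bundle $J\to T\times T$ with fibre $N_k$. Our section over $\partial D$ is a loop in the space of sections of $J$. It extends over $\Sigma_D$, so it is a product of commutators. The fibre $N_k$ is $(r+1)$-connected, so the loop is null-homotopic by Lemma~\ref{lem:abelian}. The section therefore extends over all of $E\times E$, and $\TC(E)\le k$.
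\end{proof}

\section{Conclusions}\label{sec:conclusions}

The topological complexity of a torus bundle depends on how its monodromy group can be generated. By Corollary~\ref{cor:generators} it is small when the generators move few directions. A subgroup of finite index need not have such generators, and Corollary~\ref{cor:disjoint} and Theorem~\ref{thm:lowersurface} turn their absence into lower bounds. In terms of groups, topological complexity is not monotone under inclusions of finite index among Poincar\'e duality groups, or even among torsion-free virtually abelian groups.

Our constructions give no examples among closed aspherical manifolds of dimension less than $5$. In Theorem~\ref{thm:formula} the upper bound also holds for injective $\rho$, but our proof of the lower bound uses the kernel. For flat manifolds, Theorem~\ref{thm:covers} shows that the supremum of the ratios $\TC(M')/\TC(M)$ lies between $8/7$ and $2$, and we have not determined it.

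\begin{ques}
Are there finite covers $M'\to M$ of closed flat manifolds with $\TC(M')/\TC(M)$ arbitrarily close to $2$?
\end{ques}

\end{document}
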